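\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}

\title{A short proof of mass conservation up to the critical mass for
Coagulation-Fragmentation equations with multiplicative coagulation
and constant fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof that the Coagulation-Fragmentation equation with
kernels $a(s,r)=sr$ and $b(s,r)=1$ has a global mass-conserving solution whenever
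the initial mass $m$ is at most $1$. Tran and Van proved this for $m<\frac12$, and
Van recently reached $m\le1$. Both assume finite zeroth and second moments, and both
rely on a regularity theory for a singular Hamilton-Jacobi equation. We replace that
theory by one logistic differential inequality, integrated along straight lines,
which bounds the mass in large clusters for the usual truncated equation. No moment
other than the mass needs to be finite.
\end{abstract}

\tableofcontents

\section{Introduction}

The Coagulation-Fragmentation equation (C-F) models clusters that merge in pairs and
split in two. Neither event changes the total mass. A solution may nevertheless lose
mass in finite time, either to clusters of infinite size (\emph{gelation}) or to
clusters of size zero (\emph{dust formation}). General accounts are given
in~\cite{EMP02,ELMP03,BLL19}.

This article concerns a pair of kernels for which the size of the initial mass decides
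whether mass is conserved. Our purpose is to give a short, self-contained proof of the
existence theorem of Tran and Van~\cite[Theorem~1.8]{TV22}, and of its extension by
Van~\cite{Van26} to the whole range of admissible masses.

\subsection{The Coagulation-Fragmentation equation}

With coagulation kernel $a(s,r)=sr$ and fragmentation kernel $b(s,r)=1$, the density
$c(s,t)$ of clusters of size $s>0$ obeys
\begin{equation}\label{eq:CF}
\begin{split}
\partial_t c(s,t)
&=\frac12\int_0^s r(s-r)\,c(r,t)\,c(s-r,t)\,dr-s\,c(s,t)\int_0^\infty r\,c(r,t)\,dr\\
&\quad-\frac s2\,c(s,t)+\int_s^\infty c(r,t)\,dr\,.
\end{split}
\end{equation}
We allow $c(\cdot,t)$ to be a nonnegative measure $c_t$ on $(0,\infty)$, and we work with
the \emph{mass measure}
\[
\mu_t(ds)=s\,c_t(ds)\,,\qquad m=\mu_0((0,\infty))\in(0,\infty)\,.
\]
Let $\cT$ be the set of bounded Lipschitz functions $\phi$ on $[0,\infty)$ with
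$\phi(0)=0$. For $s,r>0$, put
\[
K\phi(s,r)=\phi(s+r)-\phi(s)-\phi(r)\,,\qquad
L\phi(s)=\frac1s\int_0^s\phi(r)\,dr-\frac12\phi(s)\,.
\]
If $\phi\in\cT$, then $\phi(s)/s$, $K\phi$ and $L\phi$ are bounded and continuous, and
\begin{equation}\label{eq:KLbound}
|K\phi|\le3\|\phi\|_\infty\,,\qquad |L\phi|\le\tfrac32\|\phi\|_\infty\,.
\end{equation}

\begin{definition}\label{def:sol}
A family $(c_t)_{t\ge0}$ is a \emph{mass-conserving weak solution in the measure sense}
to~\eqref{eq:CF} if $\mu_t((0,\infty))=m$ for all $t\ge0$ and if, for every $\phi\in\cT$,
\begin{equation}\label{eq:weak}
\frac{d}{dt}\int\frac{\phi(s)}{s}\,\mu_t(ds)
=\frac12\iint K\phi\,d\mu_t\,d\mu_t+\int L\phi\,d\mu_t\,.
\end{equation}
\end{definition}

This is the notion used in~\cite{TV22,Van26}, written in terms of $\mu_t$. It does not
matter whether~\eqref{eq:weak} is required at every $t$ or only after integration in time.
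Indeed, in either case~\eqref{eq:KLbound} makes $t\mapsto\int\psi\,d\mu_t$ Lipschitz
for each $\psi\in C_c^1((0,\infty))$. As the mass is constant, $t\mapsto\mu_t$ is then
\emph{narrowly} continuous, that is, continuous when tested against bounded continuous
functions on $(0,\infty)$. So the right side of~\eqref{eq:weak} is continuous in $t$,
and the two forms agree.

\subsection{The Bernstein transform}\label{S:transform}

Following Menon and Pego~\cite{MP04} and Tran and Van~\cite{TV22}, consider
\[
F(x,t)=\int(1-e^{-sx})\,c_t(ds)\,.
\]
Our unknowns are $V=m-F/x$ and $G=m-\partial_xF$. To express them through $\mu_t$, let
\[
h(z)=1-\frac{1-e^{-z}}{z}=\int_0^1(1-e^{-uz})\,du\qquad\text{for }z>0\,.
\]
The function $h$ increases from $0$ to $1$. It satisfies $h(z)\le1-e^{-z}=(zh(z))'$ and
$h(1)=1/e$. For $x>0$,
\begin{equation}\label{eq:VG}
V(x,t)=\int h(sx)\,\mu_t(ds)\,,\qquad G(x,t)=\int(1-e^{-sx})\,\mu_t(ds)\,,
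\end{equation}
and therefore
\begin{equation}\label{eq:order}
0\le V\le G\le m\,,\qquad V<m\,,\qquad x\,\partial_xV=G-V\,.
\end{equation}
Thus $V(x,t)$ is a smoothed version of the mass in clusters larger than $1/x$.

Let $\phi_x(s)=s\,h(sx)=s-(1-e^{-sx})/x$. Since $K$ and $L$ annihilate the function
$s\mapsto s$, we find
\begin{equation}\label{eq:KLphi}
x\,K\phi_x(s,r)=(1-e^{-sx})(1-e^{-rx})\ge0\,,\qquad
x\,L\phi_x(s)=\tfrac12(1-e^{-sx})-h(sx)\,.
\end{equation}
The function $\phi_x$ differs from $s\mapsto s$ by an element of $\cT$, so a
mass-conserving solution satisfies~\eqref{eq:weak} with $\phi=\phi_x$. This gives
\begin{equation}\label{eq:V}
2x\,\partial_tV=G^2+G-2V\,,
\end{equation}
which is the Hamilton-Jacobi equation of~\cite{TV22},
\begin{equation}\label{eq:HJ}
\partial_tF+\frac12(\partial_xF-m)(\partial_xF-m-1)+\frac Fx-m=0\,.
\end{equation}
Both $V$ and $G$ are continuous in $t$, and locally Lipschitz in $x>0$ uniformly in $t$.
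Hence~\eqref{eq:order} and~\eqref{eq:V} show that $V\in C^1((0,\infty)\times[0,\infty))$.

\subsection{The conjecture and earlier results}

A formal computation with the number of clusters suggests that mass is conserved for all
time exactly when $m\le1$; see Vigil and Ziff~\cite{VZ89}, and also~\cite{EMP02,ELMP03}.
Lauren\c{c}ot~\cite{Lau19} constructed mass-conserving solutions for $m<\frac1{4\log2}$ by
moment estimates. Tran and Van~\cite{TV22} proved uniqueness for $m\le1$, and
non-existence for $m>1$ (see also~\cite{BLL19}). They also proved existence for
$m<\frac12$ when the zeroth and second moments of $c_0$ are finite.

Their existence proof starts from the viscosity solution of~\eqref{eq:HJ} and shows that it
is the transform of a measure. It uses parabolic regularizations, Schauder estimates for a
degenerate equation, the curvature bound $x\partial_x^2F\ge-1$, smoothness by
characteristics, and two inductions on the order of the derivatives.
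Van~\cite{Van26} extended the theorem to $m\le1$ under the same moment assumptions, which
settled the conjecture for such data. His proof keeps the viscous scheme of~\cite{TV22} and
adds a maximum principle for the inequality $G\le2V$, from which the curvature bound follows
in the full range.

\subsection{Main results}

The main result is the following existence theorem. It contains
\cite[Theorem~1.8]{TV22} and the existence part of \cite[Theorem~1.1]{Van26}, and it
removes their assumptions on the zeroth and second moments.

\begin{theorem}\label{thm:existence}
Let $c_0$ be a nonnegative measure on $(0,\infty)$ with $m=\int s\,c_0(ds)\in(0,1]$.
Then~\eqref{eq:CF} has a mass-conserving weak solution in the measure sense with initial
datum $c_0$.
\end{theorem}

The proof is given in Section~\ref{S:existence}. It rests on the algebraic identity
\begin{equation}\label{eq:identity}
G^2+G-2V=(1+G+V)(G-V)-V(1-V)\,.
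\end{equation}
When $m\le1$, it turns~\eqref{eq:V} into the closed inequality
\[
\partial_tV-\frac32\,\partial_xV\le-\frac{V(1-V)}{2x}\,.
\]
Along the lines $x+\frac32t=\text{const}$ this is a logistic inequality. Since $1/x$ is not
integrable at $0$, it forces $V(x,t)\to0$ as $x\to0^+$, which excludes gelation. The
inequality remains true when the coagulation kernel is truncated, so it yields compactness
for approximate solutions.

The rest of the dichotomy is known from~\cite{TV22}. We include direct proofs in
Section~\ref{S:uniqueness}, as each takes only a few lines.

\begin{theorem}\label{thm:uniqueness}
Let $c_0$ have mass $m\in(0,\infty)$. Then~\eqref{eq:CF} has at most one mass-conserving
weak solution in the measure sense with initial datum $c_0$. If $m>1$, it has none.
\end{theorem}

In our approach the regularity of $F$ is a consequence of existence. We record this in the
next statement, which is proved in Section~\ref{S:further} and is not used for the two
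theorems above.

\begin{proposition}\label{prop:further}
Let $0<m\le1$, and let $(c_t)_{t\ge0}$ be the solution of Theorem~\ref{thm:existence}.
\begin{itemize}
\item[\rm(i)] $F\in C^\infty((0,\infty)^2)\cap C^1([0,\infty)^2)$ solves~\eqref{eq:HJ}.
Moreover, $(-1)^{k+1}\partial_x^kF\ge0$ for all $k\ge1$, $\partial_xF\le m$, and
$x\partial_x^2F\ge-m/e$.
\item[\rm(ii)] If $m<1$, then for $x>0$ and $t\ge0$,
\[
0\le mx-F(x,t)\le\frac{mx}{1-m}\Big(\frac{2x}{2x+3t}\Big)^{1/3}.
\]
\item[\rm(iii)] If $c_0$ has a density, then so does $c_t$ for every $t\ge0$.
\end{itemize}
\end{proposition}

Part (ii) adds a rate to \cite[Theorem~1.9]{TV22} for these initial data. The existence of a
density, part (iii), was left open in~\cite{TV22}.

\medskip

We close the introduction with some comments on sources and scope.
\begin{itemize}
\item Truncation followed by weak compactness is the classical way to construct solutions of
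C-F; see~\cite{BC90,Nor99,ELMP03}. Section~\ref{S:truncated} and Section~\ref{S:limit} are
standard, and are written out for completeness. What we add is~\eqref{eq:identity} and the
resulting estimate, Lemma~\ref{lem:key}.
\item Approximations that are themselves transforms of measures were used by Tran and
Van~\cite{TV23} to obtain the signs of the derivatives of $F$ in a local existence theorem.
That proof also uses a second moment bound, valid up to a finite time, and viscosity solutions.
\item The functions $xV$ and $G$ are the unknowns $M$ and $q$ of~\cite{Van26}. The lines
$x+\frac32t=\text{const}$ were used by Mitake, Tran and Van~\cite{MTV21} to bound $F$ from
above when $m=1$. Lemma~\ref{lem:key} bounds $F$ from below.
\item The paper~\cite{TV22} also studies~\eqref{eq:HJ} for initial data that are not
Bernstein transforms. We neither use nor reprove those results. Our proofs need only
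textbook facts, chiefly the contraction principle and the theorems of Arzel\`a--Ascoli and
Prokhorov.
\end{itemize}

\section{Existence of solutions in case $m\in(0,1]$}\label{S:existence}

Throughout this section, $0<m\le1$.

\subsection{The truncated equation}\label{S:truncated}

For $n\in\mathbb N$, we forbid the mergers that would create a cluster larger than $n$. Let
$\mu_0^n$ be the restriction of $\mu_0$ to $(0,n]$. Let $\cX_n$ be the set of nonnegative
measures on $(0,n]$ with the same total mass as $\mu_0^n$. It is a closed convex set for the
total variation norm.

\begin{lemma}\label{lem:truncated}
There is a curve $t\mapsto\mu_t^n\in\cX_n$, $t\ge0$, which starts at $\mu_0^n$, is $C^1$ in
total variation, and satisfies
\begin{equation}\label{eq:truncated}
\frac{d}{dt}\int\frac{\phi(s)}{s}\,\mu_t^n(ds)
=\frac12\iint_{\{s+r\le n\}}K\phi\,d\mu_t^n\,d\mu_t^n+\int L\phi\,d\mu_t^n
\end{equation}
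for every Lipschitz function $\phi$ with $\phi(0)=0$.
\end{lemma}

\begin{proof}
Write $\phi(s)=s\psi(s)$. By symmetry in $s$ and $r$, equation~\eqref{eq:truncated} follows
from $\dot\mu^n_t=\cQ(\mu^n_t)$, where the signed measure $\cQ(\mu)$ on $(0,n]$ is defined by
\begin{align*}
\int\psi\,d\cQ(\mu)
&=\iint_{\{s+r\le n\}}s\,\big(\psi(s+r)-\psi(s)\big)\,\mu(ds)\,\mu(dr)\\
&\quad+\int\!\!\int_0^1 su\,\big(\psi(us)-\psi(s)\big)\,du\,\mu(ds)\,.
\end{align*}
The map $\cQ$ is the sum of a bounded quadratic map and a bounded linear map, so it is
Lipschitz on $\cX_n$. For $\mu\in\cX_n$, the measure $\cQ(\mu)$ has total mass zero, and
$\cQ(\mu)\ge-\frac32n\mu$. Hence, with $\lambda=2n$, the map $P(\mu)=\mu+\cQ(\mu)/\lambda$
sends $\cX_n$ into itself. The equation to be solved is
\[
\mu^n_t=e^{-\lambda t}\mu_0^n+\int_0^t\lambda e^{-\lambda(t-\tau)}P(\mu^n_\tau)\,d\tau\,.
\]
By convexity, the right side maps $C([0,\delta];\cX_n)$ into itself. It is a contraction for
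some $\delta>0$ depending only on $n$. Repeating this on consecutive intervals of length
$\delta$ gives the curve.
\end{proof}

\subsection{Estimates on large and small clusters}

Define $V^n$ and $G^n$ by~\eqref{eq:VG} with $\mu_t^n$ in place of $\mu_t$. They
satisfy~\eqref{eq:order}, and $V^n\in C^1((0,\infty)\times[0,\infty))$ by
Lemma~\ref{lem:truncated}. Set
\[
V_0(x)=\int h(sx)\,\mu_0(ds)\,,\qquad Y_0(x)=\frac{V_0(x)}{1-V_0(x)}\,.
\]
Since $V_0<m\le1$, the function $Y_0$ is finite and increasing on $(0,\infty)$. The following
lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
For all $n\in\mathbb N$, $x>0$ and $t\ge0$,
\begin{equation}\label{eq:key}
V^n(x,t)\le\Big(\frac{x}{x+\frac32t}\Big)^{1/3}\,Y_0\big(x+\tfrac32t\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $n$ from $V^n$ and $G^n$. Take $\phi=\phi_x$ in~\eqref{eq:truncated}.
By~\eqref{eq:KLphi} we have $K\phi_x\ge0$, so removing the restriction $s+r\le n$ can only
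increase the right side. Using~\eqref{eq:identity} and then~\eqref{eq:order}, we get
\[
2x\,\partial_tV\le G^2+G-2V=(1+G+V)(G-V)-V(1-V)\le3x\,\partial_xV-V(1-V)\,.
\]
As $V<1$, we may divide by $(1-V)^2$. Then $Y=V/(1-V)$ satisfies the linear inequality
$2x\,\partial_tY\le3x\,\partial_xY-Y$, that is,
\[
\Big(\partial_t-\frac32\,\partial_x\Big)\big(x^{-1/3}\,Y\big)\le0\,.
\]
Integrating along the segment from $(x+\frac32t,0)$ to $(x,t)$ gives
\[
x^{-1/3}\,Y(x,t)\le\big(x+\tfrac32t\big)^{-1/3}\,Y\big(x+\tfrac32t,0\big)\,.
\]
Finally $V\le Y$, and $Y(\cdot,0)\le Y_0$ because $\mu_0^n\le\mu_0$.
\end{proof}

\begin{lemma}\label{lem:tight}
For each $t\ge0$, the sequence $(\mu_t^n)_n$ is tight on $(0,\infty)$.
\end{lemma}

\begin{proof}
For $t=0$ this follows from $\mu_0^n\le\mu_0$. Let $t>0$.

\emph{Large clusters.} For $s\ge R\ge1$ we have $h(s/R)\ge1/e$. Hence, by
Lemma~\ref{lem:key},
\[
\mu_t^n([R,\infty))\le e\,V^n(1/R,t)\le e\,\Big(\frac{2}{3tR}\Big)^{1/3}\,Y_0\big(1+\tfrac32t\big)\,.
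\]

\emph{Small clusters.} Take $\phi(s)=\min\{s,\varepsilon\}$ in~\eqref{eq:truncated}. This
function is subadditive, so $K\phi\le0$. It is nondecreasing, so
$L\phi\le\phi/2\le\varepsilon/2$. Therefore
\[
\mu_t^n((0,\varepsilon])\le\int\frac{\phi(s)}{s}\,\mu_t^n(ds)
\le\int\min\Big\{1,\frac\varepsilon s\Big\}\,\mu_0(ds)+\frac{\varepsilon t}{2}\,.
\]
Both bounds are independent of $n$. They tend to $0$ as $R\to\infty$ and as
$\varepsilon\to0^+$, respectively.
\end{proof}

\subsection{Passing to the limit}\label{S:limit}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:existence}}]
\emph{Step 1.} For $\psi\in C_c^1((0,\infty))$, the functions $t\mapsto\int\psi\,d\mu_t^n$ are
bounded and Lipschitz uniformly in $n$, by~\eqref{eq:KLbound} and~\eqref{eq:truncated}. Fix a
countable set of such $\psi$ that is dense in $C_0((0,\infty))$. By the Arzel\`a--Ascoli theorem
and a diagonal argument, we may pass to a subsequence along which $\int\psi\,d\mu_t^n$ converges
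for each of these $\psi$ and every $t\ge0$.

For fixed $t$, Lemma~\ref{lem:tight} and Prokhorov's theorem make $(\mu_t^n)_n$ relatively
compact for narrow convergence, and all its limit points agree on the chosen $\psi$. So
$\mu_t^n$ converges narrowly to a measure $\mu_t$ on $(0,\infty)$. At $t=0$ the limit is the
given $\mu_0$. Testing with the constant $1$, we obtain
\[
\mu_t((0,\infty))=\lim_{n\to\infty}\mu_0((0,n])=m\qquad\text{for all }t\ge0\,.
\]

\emph{Step 2.} Let $\phi\in\cT$. For each $t$, we have
$\mu_t^n\otimes\mu_t^n\to\mu_t\otimes\mu_t$ narrowly. Also, by tightness,
\[
(\mu_t^n\otimes\mu_t^n)(\{s+r>n\})\le2\mu_t^n((n/2,\infty))\to0\,.
\]
Since $K\phi$ and $L\phi$ are bounded and continuous, the right side of~\eqref{eq:truncated}
converges to that of~\eqref{eq:weak} for every $t$. It is bounded by $3\|\phi\|_\infty$. We
integrate~\eqref{eq:truncated} in time and use dominated convergence to obtain the integrated form
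of~\eqref{eq:weak}. Thus $c_t(ds)=s^{-1}\mu_t(ds)$ is a solution in the sense of
Definition~\ref{def:sol}.
\end{proof}

\section{Uniqueness, and non-existence when $m>1$}\label{S:uniqueness}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:uniqueness}}]
\emph{Uniqueness.} Let $(V_1,G_1)$ and $(V_2,G_2)$ come from two solutions with the same initial
datum. The function $D=x(V_1-V_2)$ is $C^1$ on $(0,\infty)\times[0,\infty)$, and
$\partial_xD=G_1-G_2$. By~\eqref{eq:V},
\[
\partial_tD-\beta\,\partial_xD=-\frac Dx\,,\qquad\text{where }\ \beta=\frac{1+G_1+G_2}{2}\,.
\]
The coefficient $\beta$ is continuous, locally Lipschitz in $x>0$, and takes values in
$[\frac12,m+\frac12]$. Given $x,t>0$, solve $\dot X(\tau)=-\beta(X(\tau),\tau)$ backward from
$X(t)=x$. The solution exists on $[0,t]$ and stays in $[x,\infty)$. The function
$d(\tau)=D(X(\tau),\tau)$ satisfies $\dot d=-d/X$ and $d(0)=0$, so $D(x,t)=0$. Hence $G_1=G_2$.
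Since $m-G(\cdot,t)$ is the Laplace transform of $\mu_t$, the two solutions coincide.

\emph{Non-existence.} Suppose that $m>1$ and that a solution exists. As $V(x,0)\to m$ when
$x\to\infty$, we can fix $x$ with $v=V(x,0)>1$. From~\eqref{eq:V} and $G\ge V\ge0$, we get
\[
2x\,\partial_tV\ge V(V-1)\,.
\]
So $V(x,\cdot)$ never falls below $v$, and $V(x,t)\ge v+\frac{v(v-1)}{2x}\,t$ for all $t\ge0$.
For large $t$ this contradicts $V\le m$.
\end{proof}

\section{Regularity and large time behavior}\label{S:further}

\begin{proof}[{\bf Proof of Proposition~\ref{prop:further}}]
(i) For $k\ge1$,
\[
\partial_x^kF(x,t)=(-1)^{k+1}\int s^{k-1}e^{-sx}\,\mu_t(ds)\,.
\]
This gives the stated signs and, since $ze^{-z}\le1/e$, the stated bounds. By narrow continuity
of $\mu_t$, all these derivatives are continuous on $(0,\infty)^2$. Equation~\eqref{eq:HJ},
derived in Section~\ref{S:transform}, expresses $\partial_tF$ through $F$ and $\partial_xF$.
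Differentiating it repeatedly gives $F\in C^\infty((0,\infty)^2)$. On bounded time intervals the
family $(\mu_t)$ is narrowly compact, hence tight. So $V$ and $G$ extend continuously to
$[0,\infty)^2$, with value $0$ at $x=0$. As $\partial_xF=m-G$ and
$\partial_tF=V-\frac12G(G+1)$, we conclude that $F\in C^1([0,\infty)^2)$.

(ii) Let $n\to\infty$ in~\eqref{eq:key}, and use $mx-F=xV$ and $Y_0\le m/(1-m)$.

(iii) Fix $R>0$, and let $\cN$ be the family of Borel subsets of $(0,R]$ of Lebesgue measure zero.
Let $A\in\cN$ be compact. The functions $s\,(1-j\operatorname{dist}(s,A))_+$, $j\ge1$, belong to
$\cT$ and decrease to $\phi(s)=s\one_A(s)$. By dominated convergence, the integrated form
of~\eqref{eq:weak} holds for this $\phi$. We have $\mu_0(A)=0$, $L\phi\le0$ and
$K\phi(s,r)\le R\,\one_A(s+r)$. Thus
\[
\mu_t(A)\le R\int_0^t\!\!\int\mu_\tau\big((A-r)\cap(0,R]\big)\,\mu_\tau(dr)\,d\tau\,.
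\]
Each set $(A-r)\cap(0,R]$ belongs to $\cN$. Starting from $\mu_t(B)\le1$, induction on $k$ and
inner regularity give $\mu_t(B)\le(Rt)^k/k!$ for all $B\in\cN$, $t\ge0$ and $k\ge0$. Hence
$\mu_t(B)=0$. Since $R$ is arbitrary, $\mu_t$ and $c_t$ are absolutely continuous.
\end{proof}

\end{document}
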